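\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\dee{{\rm d}}
\def\e{{\rm e}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Complete blow-up for semilinear heat equations of subcritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-negative solutions of the Dirichlet problem for $u_t=\Delta u+f(u)$ in a bounded convex domain of $\R^n$, $n\ge2$. When $f$ resembles a Sobolev subcritical power, it is known that blow-up is complete, so that the solution has no continuation past its blow-up time. We show that no resemblance to a power is needed: blow-up is complete for every locally Lipschitz $f$ with $0\le f(s)\le L(1+s^p)$ and $(n-2)p<n+2$. We assume no monotonicity, convexity, regular variation or Ambrosetti--Rabinowitz condition. If $f$ also has a non-decreasing minorant that violates the Osgood condition, then global solutions obey an a priori bound and the blow-up time is continuous in the data. The range of $p$ is optimal: all three conclusions fail for a convex $f$ asymptotic to $s^{(n+2)/(n-2)}$.
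\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq:PDE}
u_t=\Delta u+f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\p\Omega,\qquad u(0)=u_0,
\end{equation}
in dimension $n\ge2$. Write $p_S=(n+2)/(n-2)$, with $p_S=\infty$ if $n=2$. Our hypotheses are:
\begin{itemize}
\item[(H1)] $\Omega$ is a smooth bounded domain or $\R^n$, and $0\le u_0\in L^\infty(\Omega)$;
\item[(H2)] $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz;
\item[(H3)] $f(s)\le L(1+s^p)$ for some $L>0$ and $p\in(1,p_S)$.
\end{itemize}
Under (H1--H2) there is a unique classical solution on a maximal interval $[0,T^*)$, where $T^*=T^*(u_0)$, and it is unbounded if $T^*<\infty$. Whether anything survives after $T^*$ is decided by the following construction, which gives the smallest possible continuation.

\begin{definition}[\cite{BC}]
Let $u_k$ be the global solution of (\ref{eq:PDE}) with $f$ replaced by $f_k=\min(f,k)$, and let $\bar u$ be the increasing limit of the $u_k$ as $k\to\infty$. If $T^*<\infty$, the blow-up is {\rm complete} when $\bar u=\infty$ throughout $\Omega\times(T^*,\infty)$.
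\end{definition}

Complete blow-up was conjectured by Brezis and first proved by Baras and Cohen \cite{BC}. For $f(s)=s^p$ it holds when $p<p_S$, and Galaktionov and V\'azquez \cite{GV} showed that it can fail when $p>p_S$. This raises the question of whether subcritical growth is by itself responsible for complete blow-up, or whether the structure of the power law is also needed.

We show that growth alone is responsible. Under (H1--H3), blow-up is complete whenever $\Omega$ is bounded and convex, or $\Omega=\R^n$ and $u_0$ has compact support (Theorem~\ref{thm:complete}). In bounded convex domains the same method gives an a priori bound for global solutions and the continuity of $T^*$ (Theorem~\ref{thm:apriori}), provided that
\begin{itemize}
\item[(H4)] $f\ge\underline f$ on some interval $[s_0,\infty)$, where $\underline f$ is positive and non-decreasing and $\int_{s_0}^\infty\dee s/\underline f(s)<\infty$.
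\end{itemize}
For non-decreasing $f$, (H4) says only that solutions of $\dot v=f(v)$ can blow up. None of these results extends to $p=p_S$ (Theorem~\ref{thm:critical}).

Earlier results for general $f$ either restrict $p$ further or impose structure. Baras and Cohen take $f$ non-decreasing and treat, roughly, three cases: solutions that increase in time (see also \cite{Martel}); $f$ asymptotic to a subcritical power; and convex domains, with $f'(s)\le C(1+s^{p-1})$ and $p<n/(n-2)$. Bounds for global solutions go back to Ni, Sacks and Tavantzis \cite{NST} (convex domains, $p<1+2/n$), Cazenave and Lions \cite{CL} and Giga \cite{Giga}.

Two methods now reach the whole range $p<p_S$ beyond asymptotic powers, and neither needs the domain to be convex. The energy method of Quittner \cite{Q03} requires $f$ to lie between two powers whose exponents are sufficiently close, together with the Ambrosetti--Rabinowitz condition
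\begin{equation}\label{eq:AR}
sf(s)\ge\vartheta F(s)-C\quad\mbox{for some }\vartheta>2,\qquad F(s):=\int_0^sf.
\end{equation}
The method of Liouville theorems \cite{Q21,S23,QS24} requires $f$ to be regularly varying. For recent estimates in the weakly superlinear case see \cite{LS}, and for background see \cite{QS}. As far as we know, no earlier result covers
$$
f(s)=s\log^2(\e+s)+\psi(s)s^p,\qquad \frac{n}{n-2}<p<p_S,
$$
where the Lipschitz function $\psi:[0,\infty)\to[0,1]$ equals $0$ and $1$ alternately on intervals of rapidly increasing length. This $f$ satisfies (H2--H4).

There are two difficulties. Without (\ref{eq:AR}), the usual argument that very negative energy forces blow-up is unavailable. We replace it by sweeping a strong absorption across the domain. Without regular variation, rescaled solutions need not approach a solution of any limiting equation. We pass to the limit in the tensor $\nabla u\otimes\nabla u$ instead, and find that the sign of $f$ alone gives a monotonicity formula with the exponent that corresponds to $p_S$. Neither step uses (H3).

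Section 2 collects estimates near the boundary. Section 3 bounds the energy, and Section 4 turns this into a Morrey estimate. The main theorems are proved in Section 5, the example of critical growth is built in Section 6, and Section 7 lists some questions that remain.

\section{Estimates near the boundary}

All solutions below are non-negative and classical, and (H2) is always assumed. The two lemmas of this section are versions of the moving plane estimates of \cite{DLN,NST,FM}. We prove them because we need uniform constants.

Let $D$ be a smooth bounded convex domain with outward normal $\nu$. Put $d(x)={\rm dist}(x,\p D)$ and $\omega(e)=\max_{\overline D}x\cdot e$ for unit vectors $e$, so that $d(x)\le\omega(e)-x\cdot e$. If $x\in\overline D$ and $x\cdot e=\omega(e)$, then $x\in\p D$ and $\nabla d(x)=-e$. By compactness there is an $\eps_0>0$ such that $d$ is smooth on $\{x\in\overline D:d\le2\eps_0\}$ and
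\begin{equation}\label{eq:cap}
\p_ed(x)\le-\tfrac12\qquad\mbox{if }x\in\overline D\mbox{ and }x\cdot e\ge\omega(e)-2\eps_0.
\end{equation}
Hence, if $x\in D$, $s\ge0$ and $x\cdot e-s\ge\omega(e)-2\eps_0$, then $x-se\in D$ and $d(x-se)\ge s/2$. For $0<\eps\le\eps_0$ we call $\phi\in C(\overline D)$ {\it $\eps$-monotone} if
$$
\phi(x)\le\phi(x-se)\qquad\mbox{whenever }x\in D,\ |e|=1,\ s\ge0,\ x\cdot e-s/2\ge\omega(e)-\eps.
$$
For example, any $\phi\ge0$ that vanishes on $\{d\le\eps\}$ is $\eps$-monotone.

\begin{lemma}\label{lem:planes}
Let $w$ solve (\ref{eq:PDE}) in $D$, with $\eps$-monotone initial data vanishing on $\p D$. Then, as long as $w$ exists,
$$
w(x,t)\le C(D,\eps)\int_{\{d\ge\eps/8\}}w(y,t)\,\dee y\qquad\mbox{if }d(x)\le\eps/8.
$$
\end{lemma}

\begin{proof}
For $\lambda\ge\omega(e)-\eps$, compare $w$ in the cap $D\cap\{x\cdot e>\lambda\}$ with its reflection in the plane $\{x\cdot e=\lambda\}$. Both solve the equation and they are ordered on the parabolic boundary. So $w(t)$ is $\eps$-monotone for every $t$.

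Let $d(x)\le\eps/8$ and let $x_0\in\p D$ be nearest to $x$. If $|e-\nu(x_0)|\le\eps/(8\,{\rm diam}\,D)$, then $\omega(e)-x\cdot e\le\eps/4$. For such $e$ and $\eps/2\le s\le\eps$ we therefore have $w(x,t)\le w(x-se,t)$ and $d(x-se)\ge\eps/4$. These points $x-se$ fill a set whose measure depends only on $D$ and $\eps$, and we average over it.
\end{proof}

\begin{lemma}\label{lem:outside}
Assume (H1--H2) and $\|u_0\|_\infty\le M_0$. Suppose that $\Omega$ is bounded and convex, or that $\Omega=\R^n$ and $\supp u_0\subset B_R$. Then there are a compact convex set $K\subset\Omega$ and a constant $C$, depending only on $\Omega$, $f$, $M_0$ (and $R$), such that
$$
u(x,t)\le C\Big(1+\int_Ku(y,t)\,\dee y\Big)\qquad\mbox{for }x\in\Omega\setminus K,\ 0<t<T^*.
$$
\end{lemma}

\begin{proof}
Let $\Omega$ be bounded, and use the notation above with $D=\Omega$. There is a $t_0=t_0(f,M_0)>0$ such that $u\le M_0+1$ on $[0,t_0]$. On this interval $u_t=\Delta u+a(x,t)u+f(0)$ with $|a|\le C$. Put $\gamma=f(0)+\int_\Omega u_0d$; we may assume $\gamma>0$, since otherwise $u\equiv0$.

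For $t\in[t_0/2,t_0]$ the Dirichlet heat kernel is comparable to $d(x)d(y)$. Hence $u(t_0)\ge c\gamma d$, and $u\le C\gamma$ on $[t_0/2,t_0]$. Parabolic $L^q$ estimates then give $\|u(t_0)\|_{C^{1,1/2}}\le C\gamma$. By (\ref{eq:cap}),
$$
\p_eu(x,t_0)\le-c\gamma/2+C\gamma\sqrt\eps\qquad\mbox{if }x\cdot e\ge\omega(e)-2\eps.
$$
So $u(t_0)$ is $\eps$-monotone for some $\eps=\eps(\Omega,f,M_0)$, and Lemma~\ref{lem:planes} applies with $K=\{d\ge\eps/8\}$.

Now let $\Omega=\R^n$, $|x|\ge2R+1$ and $|y|\le1$. The half-space of points nearer to $x$ than to $y$ does not meet $B_R$. Reflection in its boundary gives $u(x,t)\le u(y,t)$, so we may take $K=\overline B_{2R+1}$.
\end{proof}

\section{Estimates for the energy}

Let $D\subset B_R$ be a smooth bounded domain. For $c\ge0$, a unit vector $e$ and bounded non-negative $w\in H^1_0(D)$, define
$$
E_{ce}(w)=\int_D\e^{c\,x\cdot e}\Big(\tfrac12|\nabla w|^2-F(w)\Big)\,\dee x.
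$$
Such weighted energies come from the theory of travelling fronts \cite{FiM}. The principle that negative energy forces a solution to spread appears in \cite{MZ}.

Suppose that $w=0$ on $\p D$ and $w_t=\Delta w+f(w)-bw+g$, where $b$ is a smooth function of $x\cdot e-ct$. Put
$$
\rho=\e^{c(x\cdot e-ct)},\qquad{\cal D}=\p_t+c\,\p_e,\qquad{\cal E}=\tfrac12|\nabla w|^2-F(w)+\tfrac12bw^2.
$$
Since ${\cal D}\rho={\cal D}b=0$, we have ${\cal D}(\rho{\cal E})=\dv(\rho\,{\cal D}w\,\nabla w)-\rho\,{\cal D}w\,({\cal D}w-g)$. On $\p D$, ${\cal E}=\frac12|\nabla w|^2$ and ${\cal D}w\,\p_\nu w=c|\nabla w|^2e\cdot\nu$. Therefore
\begin{equation}\label{eq:identity}
\frac{\dee}{\dee t}\int_D\rho\,{\cal E}=-\int_D\rho\,{\cal D}w\,({\cal D}w-g)+\frac c2\int_{\p D}\rho\,|\nabla w|^2\,e\cdot\nu.
\end{equation}
In both uses of (\ref{eq:identity}) below, $w_t$ is locally square integrable in time with values in $H^1_0(D)$, because $f$ is locally Lipschitz. This justifies the calculation.

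\begin{lemma}\label{lem:sweep}
Let $c>0$ and $\tau=(2R+1)/c$. Suppose that $\overline w$ is a bounded solution of (\ref{eq:PDE}) in $D\times[0,\tau]$, with $|\nabla\overline w|\le N$ on $\p D\times(0,\tau]$. Then for every unit vector $e$ and every $w_0\in H^1_0(D)$ with $0\le w_0\le\overline w(0)$,
$$
E_{ce}(w_0)\ge-|D|-(R+1)\e^{cR}N^2|\p D|.
$$
\end{lemma}

\begin{proof}
Choose $b_0>0$ so that $F(s)\le1+\frac12b_0s^2$ for $0\le s\le\sup\overline w$. Let $\beta:\R\to[0,b_0]$ be smooth, with $\beta=0$ on $[-R,\infty)$ and $\beta=b_0$ on $(-\infty,-R-1]$, and put $b=\beta(x\cdot e-ct)$. In $D$ we have $b=0$ at time $0$ and $b=b_0$ at time $\tau$.

Let $w$ solve $w_t=\Delta w+f(w)-bw$ in $D$, with zero boundary values and $w(0)=w_0$. By comparison $0\le w\le\overline w$. Thus $w\in C([0,\tau];H^1_0(D))$, and $|\nabla w|\le N$ on $\p D$. Integrating (\ref{eq:identity}) with $g=0$ gives
$$
\int_D\rho\,{\cal E}\,\Big|_{t=\tau}\le E_{ce}(w_0)+\frac{c\tau}2\,\e^{cR}N^2|\p D|.
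$$
At time $\tau$ we have ${\cal E}\ge-1$ and $\rho\le1$, so the left-hand side is at least $-|D|$.
\end{proof}

Note that $b_0$ depends on $\sup\overline w$, but the conclusion does not.

We now fix the setting for our local estimates.
\begin{itemize}
\item[(A)] $D\subset B_R$ is a smooth bounded convex domain, $K\subset D$ is compact, and $0<\delta\le T\le M$. The function $f$ satisfies (H2) and $f\le f^*$, where $f^*$ is finite and non-decreasing. The function $u\in C^{2,1}(\overline D\times(0,T+\delta])$ is a non-negative solution of $u_t=\Delta u+f(u)$, and
\begin{align*}
u\le M\quad&\mbox{in }D\times(0,\delta]\mbox{ and in }(D\setminus K)\times(0,T],\\
\int_Du(x,t)\,\dee x\le M\quad&\mbox{for }0<t\le T+\delta.
\end{align*}
\end{itemize}
No boundary condition is imposed on $u$. Under (A), constants $C$ may depend on $D$, $R$, $K$, $\delta$, $M$ and $f^*$, but not otherwise on $f$, $T$ or $u$.

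Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Put $v=\chi u$, extended by zero. Then
\begin{equation}\label{eq:v}
v_t=\Delta v+f(v)+g\quad\mbox{and}\quad|g|\le C\qquad\mbox{in }\R^n\times[\delta/2,T],
\end{equation}
where $g=\chi f(u)-f(\chi u)-2\nabla\chi\cdot\nabla u-u\Delta\chi$. Indeed, $g=0$ near $K$, and interior estimates in $(D\setminus K)\times(0,T]$ bound $\nabla u$ on $\supp\nabla\chi$. Similarly $\|v(\delta/2)\|_{C^1}\le C$.

\begin{proposition}\label{prop:energy}
Assume (A) and put $c=(2R+1)/\delta$. If $|e|=1$, $t\in[\delta/2,T]$, $w_0\in H^1_0(D)$ and $0\le w_0\le v(t)$, then
\begin{equation}\label{eq:minimal}
E_{ce}(w_0)\ge-C\qquad\mbox{and}\qquad E_{ce}(v(t))\le C.
\end{equation}
Moreover,
\begin{equation}\label{eq:dissipation}
\int_{\delta/2}^T\int_{\R^n}\big(v_t^2+|\nabla v|^2+v^2\big)\,\dee x\,\dee t\le C.
\end{equation}
\end{proposition}

\begin{proof}
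Let $\overline w$ solve (\ref{eq:PDE}) in $D$ with data $v(t)$. It lies below $u(t+\cdot)$, so it exists on $[0,\delta]$ and $\int_D\overline w\le M$ there. Fix $\eps\le\eps_0$ such that $\chi=0$ on $\{d\le\eps\}$. By Lemma~\ref{lem:planes}, $\overline w\le C_0$ in the collar $\{d<\eps/8\}$. In this collar $\overline w$ lies below the solution of
$$
-\Delta z=f^*(C_0),\qquad z=0\mbox{ on }\p D,\qquad z=C_0\mbox{ on }\{d=\eps/8\}.
$$
Hence $|\nabla\overline w|\le C$ on $\p D$, and Lemma~\ref{lem:sweep} gives the first inequality in (\ref{eq:minimal}).

Next apply (\ref{eq:identity}) to $v$, with $b=0$. There is no boundary term, so
$$
\frac{\dee}{\dee t}\Big(\e^{-c^2t}E_{ce}(v(t))\Big)\le-\frac12\int_D\rho\,(v_t+c\,\p_ev)^2+C.
$$
Integration from $\delta/2$ gives the second inequality in (\ref{eq:minimal}). Since $E_{ce}(v(T))\ge-C$, it also bounds $\int_{\delta/2}^T\int(v_t+c\,\p_ev)^2$. Summing over $e=\pm e_1,\dots,\pm e_n$ and using Poincar\'e's inequality gives (\ref{eq:dissipation}).
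\end{proof}

\section{A Morrey estimate for arbitrary $f$}

We first observe that the potential of a non-negative density carries at most half of its energy in any one direction. For the Newtonian kernel this reflects the familiar sign of the potential energy tensor in the virial theorem \cite{Ch}.

\begin{lemma}\label{lem:half}
Let $m\ge0$ be bounded with compact support, and let $Z=(1-\Delta)^{-1}m$. Then for every unit vector $e$,
$$
\int_{\R^n}(\p_eZ)^2\le\frac12\int_{\R^n}\big(|\nabla Z|^2+Z^2\big).
$$
\end{lemma}

\begin{proof}
Take $e=e_1$. We have $Z=G*m$, where the Bessel kernel $G$ is radially decreasing and $\nabla G\in L^1$. Also $Z\in H^2$, and $Z$ and its derivatives decay exponentially. Integrating by parts and then symmetrising in $x$ and $y$,
\begin{align*}
\int(\p_1Z)^2-\frac12\int\big(|\nabla Z|^2+Z^2\big)&=\int(Z-\Delta Z)\,x_1\p_1Z\\
&=\iint m(x)m(y)\,x_1\,\p_1G(x-y)\,\dee x\,\dee y\\
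&=\frac12\iint m(x)m(y)(x_1-y_1)\,\p_1G(x-y)\,\dee x\,\dee y.
\end{align*}
The last integrand is non-positive.
\end{proof}

The next proposition is the heart of the paper. Its proof uses defect measures in the manner of Lin \cite{Lin}.

\begin{proposition}\label{prop:morrey}
Assume (A), and let $\alpha\in(0,1)$ and $r_0=\sqrt{\delta/2}$. Then
\begin{equation}\label{eq:morrey}
\int_{B_r(x)}v(y,t)^2\,\dee y\le C_\alpha r^{2-\alpha}\qquad\mbox{for }x\in\R^n,\ t\in[\delta/2,T],\ 0<r\le r_0.
\end{equation}
\end{proposition}

\begin{proof}
For $t\le\delta$ this is clear, as $v\le M$. Let $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and
$$
a(x,t,r)=r^{-2}\iint_{Q_r(x,t)}\big(|\nabla v|^2+r^{-2}v^2\big),\qquad N=\sup r^\alpha a(x,t,r),
$$
where the supremum is over $x\in\R^n$, $t\in[\delta,T]$ and $r\in(0,r_0]$. It is finite, since $v$ and $\nabla v$ are bounded and $n\ge2$. By (\ref{eq:dissipation}),
$$
\int_{B_r(x)}v(t)^2\le2r^{-2}\iint_{Q_r(x,t)}v^2+2r^2\iint_{Q_r(x,t)}v_t^2\le2Nr^{2-\alpha}+Cr^2.
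$$
So it is enough to bound $N$.

Suppose instead that $(f_j,T_j,u_j)$ satisfy (A) with the same $D,R,K,\delta,M,f^*$, and that $N_j\to\infty$. Choose $(x_j,t_j,r_j)$ such that $A_j:=a_j(x_j,t_j,r_j)\ge\frac12N_jr_j^{-\alpha}$. Then $A_j\to\infty$. Also $r_j\to0$ by (\ref{eq:dissipation}), and the $x_j$ are bounded because $B_{r_j}(x_j)$ meets $D$.

Put $\lambda_j^2=A_jr_j^{2-n}$ and introduce variables $(y,s)$ by $x=x_j+r_jy$, $t=t_j+r_j^2s$. Define
$$
V_j=\frac{v_j}{\lambda_j},\qquad m_j=\frac{r_j^2}{\lambda_j}f_j(v_j),\qquad P_j=\frac{r_j^2}{\lambda_j^2}F_j(v_j),\qquad h_j=\frac{r_j^2}{\lambda_j}(\p_tv_j-g_j).
$$
In the new variables,
\begin{equation}\label{eq:rescaled}
-\Delta V_j=m_j-h_j,\qquad\nabla P_j=m_j\nabla V_j,\qquad m_j\ge0,\qquad P_j\ge0.
\end{equation}
Write $Q_\ell=Q_\ell(0,0)$. For each fixed $\ell\ge1$ and all large $j$,
\begin{equation}\label{eq:growth}
\ell^{-2}\iint_{Q_\ell}\big(|\nabla V_j|^2+\ell^{-2}V_j^2\big)=\frac{a_j(x_j,t_j,\ell r_j)}{A_j}\le2\ell^{-\alpha},
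\end{equation}
and the left-hand side equals $1$ when $\ell=1$. By (\ref{eq:v}) and (\ref{eq:dissipation}),
\begin{equation}\label{eq:static}
\iint_{Q_\ell}\big((\p_sV_j)^2+h_j^2\big)\le\frac C{A_j}\to0.
\end{equation}
We pass to subsequences without comment.

\medskip\noindent{\it Step 1: the functions $V_j$ tend to zero.} The sequence is bounded in $H^1(Q_\ell)$ for every $\ell$, so it converges in every $L^2(Q_\ell)$ to some $V$. By (\ref{eq:static}), $V$ does not depend on $s$. By (\ref{eq:growth}),
$$
\int_{B_\ell}\big(|\nabla V|^2+\ell^{-2}V^2\big)\le2\ell^{-\alpha}.
$$
Letting $\ell\to\infty$ shows first that $V$ is constant and then, since $n\ge2$, that $V=0$.

Consider the measures on $\R^n$
$$
\sigma_j=\Big(\int_{-1}^0\nabla V_j\otimes\nabla V_j\,\dee s\Big)\dee y,\qquad\pi_j=\Big(\int_{-1}^0P_j\,\dee s\Big)\dee y.
$$
The $\sigma_j$ converge locally weak-$*$ to a positive semidefinite matrix-valued measure $\sigma$. Its trace $\mu$ satisfies
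\begin{equation}\label{eq:mu}
\mu(\overline B_1)\ge1,\qquad\mu(B_\ell)\le2\ell^{2-\alpha}\quad(\ell\ge1).
\end{equation}

\medskip\noindent{\it Step 2: the measures $\pi_j$ tend to $\mu/2$.} Let $\zeta\in C_c^\infty(\R^n)$ be a function of $y$ with $0\le\zeta\le1$. Use (\ref{eq:minimal}) with $e=e_1$, taking $w_0=\zeta v_j(t)$ and then $w_0=(1-\zeta)v_j(t)$. This gives
$$
E_{ce_1}(\zeta v_j)\ge-C,\qquad E_{ce_1}(v_j)-E_{ce_1}((1-\zeta)v_j)\le2C.
$$
Divide by $A_j\e^{c\,x_j\cdot e_1}$, which tends to infinity, and put $\rho_j=\e^{cr_jy_1}$. Since $F_j\ge0$, we obtain, uniformly in $s\in(-1,0)$,
\begin{align*}
\int_{\{\zeta=1\}}\rho_jP_j&\le\frac12\int\rho_j|\nabla(\zeta V_j)|^2+o(1),\\
\frac12\int\rho_j\big(|\nabla V_j|^2-|\nabla((1-\zeta)V_j)|^2\big)&\le\int_{\supp\zeta}\rho_jP_j+o(1).
\end{align*}
Integrate in $s$. We have $\rho_j\to1$ locally uniformly, and by Step 1 every term containing $V_j\nabla\zeta$ tends to zero. The first inequality shows that the $\pi_j$ are locally bounded; let $\pi$ be their limit. If $Y$ is compact and $\zeta=1$ near $Y$, the two inequalities give
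$$
\pi(Y)\le\tfrac12\mu(\supp\zeta),\qquad\tfrac12\mu(Y)\le\pi(\supp\zeta).
$$
Shrinking $\supp\zeta$ to $Y$, we conclude that $\pi=\mu/2$.

\medskip\noindent{\it Step 3: $\sigma$ is divergence free.} Let $X\in C_c^\infty(\R^n;\R^n)$. Multiplying the equation in (\ref{eq:rescaled}) by $X\cdot\nabla V_j$ and integrating by parts gives
$$
\int DX:\nabla V_j\otimes\nabla V_j=\int\big(\tfrac12|\nabla V_j|^2-P_j\big)\dv X-\int h_j\,X\cdot\nabla V_j.
$$
Integrate in $s$. By Step 2 and (\ref{eq:static}) the right-hand side tends to zero, so
\begin{equation}\label{eq:divfree}
\int DX:\dee\sigma=0.
\end{equation}

\medskip\noindent{\it Step 4: $\sigma\le\frac12\mu I$.} Let $0\le\zeta\in C_c^\infty(\R^n)$. Then
$$
(1-\Delta)(\zeta V_j)-\zeta m_j=-\zeta h_j+(\zeta+\Delta\zeta)V_j-2\dv(V_j\nabla\zeta),
$$
and the right-hand side tends to zero in $L^2(-1,0;H^{-1}(\R^n))$. So $Z_j=(1-\Delta)^{-1}(\zeta m_j)$ satisfies $Z_j-\zeta V_j\to0$ in $L^2(-1,0;H^1(\R^n))$. Apply Lemma~\ref{lem:half} to $Z_j(s)$, integrate in $s$ and let $j\to\infty$. This gives
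$$
\int\zeta^2\,\dee(e\cdot\sigma e)\le\frac12\int\zeta^2\,\dee\mu\qquad\mbox{for all }|e|=1.
$$
Hence $\sigma=\Sigma\mu$, where the matrix $\Sigma(y)$ satisfies $0\le\Sigma\le\frac12I$ and ${\rm tr}\,\Sigma=1$ for $\mu$-almost every $y$.

\medskip\noindent{\it Step 5: monotonicity.} Let $\eta$ be smooth and non-increasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Put $J(\ell)=\int\eta(|y|/\ell)\,\dee\mu$. Taking $X=\eta(|y|/\ell)\,y$ in (\ref{eq:divfree}) and using Step 4,
$$
J(\ell)=-\int\frac{|y|}\ell\,\eta'\Big(\frac{|y|}\ell\Big)\frac{y\cdot\Sigma y}{|y|^2}\,\dee\mu\le\frac\ell2J'(\ell).
$$
Thus $J(\ell)/\ell^2$ is non-decreasing. With (\ref{eq:mu}) this gives $\ell^2\le J(\ell)\le2(2\ell)^{2-\alpha}$ for all $\ell\ge1$, which is false for large $\ell$.
\end{proof}

\section{Complete blow-up and a priori bounds}

We now bring in (H3). Both main theorems follow from the next estimate, which is uniform over all $f$ with a given growth bound.

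\begin{proposition}\label{prop:bound}
Assume (A) with $f^*(s)=L(1+s^p)$, where $1<p<p_S$. Then $u\le C$ in $D\times(0,T]$.
\end{proposition}

\begin{proof}
Since $(n-2)(p-1)<4$, we can choose $\alpha\in(0,1)$ so that $\theta=(n-2+\alpha)/4$ satisfies $\theta(p-1)<1$. Let $S(\tau)$ be the heat semigroup on $\R^n$. Summing the Gaussian over a lattice of balls of radius $\sqrt\tau$ and using (\ref{eq:morrey}), we get
$$
\|S(\tau)v(t)\|_\infty\le C\sup_x\Big(\tau^{-n/2}\int_{B_{\sqrt\tau}(x)}v(t)^2\Big)^{1/2}\le C\tau^{-\theta}
$$
for $t\in[\delta/2,T]$ and $0<\tau\le\delta/2$.

Let $N$ be the supremum of $v$ over $\R^n\times[\delta/2,T]$. For $t\ge\delta$ apply Duhamel's formula to (\ref{eq:v}) on $[t-\tau,t]$, and for $t\le\delta$ use $v\le M$. This gives
$$
N\le M+C\tau^{-\theta}+C_1\tau(1+N^p)\qquad\mbox{for }0<\tau\le\delta/2.
$$
If $N$ is large we may take $\tau=N^{1-p}/(4C_1)$, and then $N\le M+CN^{\theta(p-1)}+N/2$. Hence $N\le C$. Finally, $u=v$ on $K$ and $u\le M$ outside $K$.
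\end{proof}

\begin{theorem}\label{thm:complete}
Assume (H1--H3) and $T^*<\infty$. Then the blow-up is complete in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is bounded and convex;
\item[(b)] $\Omega=\R^n$ and $u_0$ has compact support;
\item[(c)] $u$ is bounded on $(\Omega\setminus K)\times(0,T^*)$ for some compact convex set $K\subset\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $\bar u(x_1,t_1)<\infty$ for some $x_1\in\Omega$ and $t_1>T^*$. Choose $\delta\in(0,T^*)$ with $T^*+2\delta<t_1$. Let $G_\Omega$ be the Dirichlet heat kernel. As $f_k\ge0$,
$$
\bar u(x_1,t_1)\ge u_k(x_1,t_1)\ge\int_\Omega G_\Omega(x_1,y,t_1-t)\,u_k(y,t)\,\dee y\qquad(t<t_1).
$$
The kernel is positive and continuous, so for every compact $Y\subset\Omega$,
\begin{equation}\label{eq:L1}
\int_Yu_k(y,t)\,\dee y\le C_Y\qquad\mbox{for all }k\mbox{ and all }t\le T^*+\delta.
\end{equation}
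For each $T<T^*$ we have $u_k=u$ on $[0,T]$ once $k$ is large. So $u$ also satisfies (\ref{eq:L1}) for $t<T^*$, and Lemma~\ref{lem:outside} reduces (a) and (b) to (c).

In case (c), choose a smooth bounded convex domain $D$ with $K\subset D$ and $\overline D\subset\Omega$. Given $T\in[\delta,T^*)$, take $k$ so large that $u_k=u$ on $[0,T]$. Then $f_k$ and $u_k$ satisfy (A), with $f^*(s)=L(1+s^p)$ and with $M$ independent of $T$ and $k$. Proposition~\ref{prop:bound} bounds $u$ on $D\times(0,T]$ independently of $T$. So $u$ is bounded on $\Omega\times(0,T^*)$, a contradiction.
\end{proof}

For the a priori bound we need two elementary lemmas. In both, $\Omega$ is bounded and $u$ solves (\ref{eq:PDE}).

\begin{lemma}\label{lem:osgood}
Assume (H4). If $Y\subset\Omega$ is compact and $\delta>0$, then $\int_Yu(y,t)\,\dee y\le C(\Omega,Y,\underline f,\delta)$ whenever $t+\delta<T^*$.
\end{lemma}

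\begin{proof}
After mollifying $\underline f$ with a kernel supported in $[0,1]$ and increasing $s_0$, we may assume that it is smooth. The function $H(s)=\int_s^\infty\dee s'/\underline f(s')$ is positive, decreasing and convex.

Fix a ball $B$ with centre $x_0$ and $\overline B\subset\Omega$. By positivity of the heat kernel, $u\ge\kappa:=c\int_Yu(t)$ on $Q=B\times[t+\delta/2,t+\delta]$. If $\kappa\ge s_0$, then in $Q$
$$
(\p_t-\Delta)H(u)=H'(u)f(u)-H''(u)|\nabla u|^2\le-1.
$$
Hence $0<H(u)\le H(\kappa)-z$, where $z_t-\Delta z=1$ in $Q$ and $z=0$ on its parabolic boundary. So $H(\kappa)>z(x_0,t+\delta)$, a positive number depending only on $B$ and $\delta$. This bounds $\kappa$.
\end{proof}

The second lemma is the usual smoothing estimate (cf.\ \cite{W}).

\begin{lemma}\label{lem:smoothing}
Let $f(s)\le L_0+Ls^p$, and let $q\in[1,\infty)$ with $q>n(p-1)/2$. If $u$ is global and $\|u_0\|_q+L_0\le M_1$, then
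$$
\|u(t)\|_\infty\le Ct^{-n/2q}\big(\|u_0\|_q+L_0\big)\qquad\mbox{for }0<t\le\tau,
$$
where $C$ and $\tau\in(0,1]$ depend only on $\Omega,L,p,q$ and $M_1$.
\end{lemma}

\begin{proof}
Put $\beta=n/2q$ and $N(t)=\sup_{0<s\le t}(\|u(s)\|_q+s^\beta\|u(s)\|_\infty)$. Use Duhamel's formula on $[0,s]$ for the first norm and on $[s/2,s]$ for the second. For $t\le1$ this gives
$$
N(t)\le C\big(\|u_0\|_q+L_0+t^{1-\beta(p-1)}N(t)^p\big).
$$
Since $\beta(p-1)<1$, $N$ is continuous and $N(0+)=\|u_0\|_q$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:apriori}
Assume (H1--H4), with $\Omega$ bounded and convex.
\begin{itemize}
\item[(i)] If $T^*(u_0)=\infty$ and $\|u_0\|_\infty\le M_0$, then $\sup_{t>0}\|u(t)\|_\infty\le C(\Omega,f,M_0)$.
\item[(ii)] The map $u_0\mapsto T^*(u_0)\in(0,\infty]$ is continuous with respect to the $L^\infty$ norm.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\|u_0\|_\infty\le M_0$. Take $t_0$ and $K$ from Lemma~\ref{lem:outside} and its proof, and a smooth convex $D\supset K$ with $\overline D\subset\Omega$. Suppose that $\delta\le\min(t_0,T)$ and $T+2\delta<T^*$. Lemmas~\ref{lem:osgood} and~\ref{lem:outside} show that (A) holds and that $u$ is bounded outside $K$. By Proposition~\ref{prop:bound},
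\begin{equation}\label{eq:finite}
\sup_{0<t\le T}\|u(t)\|_\infty\le C(\Omega,f,M_0,\delta,T).
\end{equation}

We prove (ii) first. Lower semicontinuity follows from continuous dependence on the data. If upper semicontinuity failed at $u_0$, then $T=T^*(u_0)$ would be finite, and there would be data $u_{0,j}\to u_0$ with $T^*(u_{0,j})>T+2\delta$ for some small $\delta$. By (\ref{eq:finite}) the corresponding solutions are uniformly bounded on $[0,T]$. So their limit $u$ is bounded on $[0,T)$, which is impossible.

For (i), the same two lemmas give $\int_Du(t)\le C$, and $u\le C$ outside $K$, for all $t$. Boundary estimates then give $|\nabla u|\le C$ on $\p\Omega\times[t_0,\infty)$. Apply Lemma~\ref{lem:sweep} in $\Omega$, with $\overline w=u(t+\cdot)$ and $w_0=u(t)$. Because $u$ is global we may let $c\to0$, and so $E_0(u(t))\ge-C$ for $t\ge t_0$, the energy now being taken over $\Omega$. Since $\frac{\dee}{\dee t}E_0(u)=-\|u_t\|_2^2$ and $E_0(u(t_0))\le C$, it follows that $\int_{t_0}^\infty\|u_t\|_2^2\,\dee t\le C$.

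Multiplying the equation by $x\cdot\nabla u$ gives Pohozaev's identity, and for $t\ge t_0$ we get
$$
\|\nabla u\|_2^2=nE_0(u)+\frac12\int_{\p\Omega}|\nabla u|^2x\cdot\nu-\int_\Omega u_t\,x\cdot\nabla u\le C+C\|u_t\|_2\|\nabla u\|_2.
$$
Hence each interval $[t_0+j-1,t_0+j]$, $j\ge1$, contains a time $s_j$ with $\|\nabla u(s_j)\|_2\le C$. As $p<p_S$, this bounds $\|u(s_j)\|_q$ for some $q>n(p-1)/2$. By Lemma~\ref{lem:smoothing}, $u\le C$ on $[s_j+\tau/2,s_j+\tau]$.

Proposition~\ref{prop:bound} now applies to $u(s_j+\tau/2+\cdot)$, with $\delta=\tau/2$, $T=2$ and constants independent of $j$. Since $s_{j+1}-s_j\le2$, this bounds $u$ for $t\ge t_0+2$. Earlier times are covered by (\ref{eq:finite}).
\end{proof}

If $f$ is non-decreasing and $f(s)/s\to\infty$, then (H4) is necessary for (i). Without it every solution is global, by comparison with $\dot v=f(v)$, while testing with the first eigenfunction shows that large solutions are unbounded.

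\section{An $f$ of critical growth}

Let $n\ge3$ and $p=p_S$. For $f(s)=s^p$, radial solutions in a ball cannot blow up incompletely \cite{GV}. We show that this changes under a perturbation of lower order. For large $\Lambda$ define
\begin{equation}\label{eq:F}
F(s)=\frac{s^{p+1}}{p+1}\Big(1-\frac1{\log(\Lambda+s)}\Big),\qquad f=F'.
\end{equation}
Then $f(s)=s^p\gamma(s)$, where $\frac12\le\gamma\le1$, $\gamma(s)\to1$ as $s\to\infty$, and $|s\gamma'|+|s^2\gamma''|\le C/\log^2\Lambda$. So for $\Lambda$ large, $f$ is increasing and convex, and it satisfies (H2) and (H4). Moreover,
\begin{equation}\label{eq:W}
W(s):=sf(s)-(p+1)F(s)=\frac{s^{p+2}}{(p+1)(\Lambda+s)\log^2(\Lambda+s)}\ge0.
\end{equation}
Our solution is a threshold solution, as in \cite{NST}.

\begin{theorem}\label{thm:critical}
Let $\Omega=B_1$ and let $f$ be given by (\ref{eq:F}). There is a radial $u_0\in C_c^\infty(\Omega)$, $u_0\ge0$, such that $T^*(u_0)<\infty$ but $\bar u(t)\in L^1_{\rm loc}(\Omega)$ for all $t>0$. Both conclusions of Theorem~\ref{thm:apriori} also fail for this $f$.
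\end{theorem}

\begin{proof}
Fix a radial $\phi\in C_c^\infty(\Omega)$ with $\phi\ge0$ and $\phi\not\equiv0$. Let $u^\lambda$ be the solution with data $\lambda\phi$, and consider the set of $\lambda>0$ for which $u^\lambda$ is global and tends to zero in $L^\infty$. This set is non-empty and open, since zero is asymptotically stable, and it is bounded by Lemma~\ref{lem:osgood}. By comparison it equals $(0,\lambda^*)$ for some $\lambda^*$.

Put $u_0=\lambda^*\phi$. For $\lambda<\lambda^*$, the solution with nonlinearity $f_k$ and data $\lambda\phi$ lies below $u^\lambda$, so it obeys the bound of Lemma~\ref{lem:osgood}. Letting $\lambda\uparrow\lambda^*$ and then $k\to\infty$ shows that $\bar u(t)\in L^1_{\rm loc}(\Omega)$ for all $t$.

It remains to show that $T^*(u_0)<\infty$. This also makes $T^*$ discontinuous at $u_0$ and rules out a uniform bound for the $u^\lambda$, $\lambda<\lambda^*$. Suppose, then, that $u=u^{\lambda^*}$ is global.

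For $\lambda<\lambda^*$ the energy $E_0(u^\lambda(t))$ is non-increasing and $\int F(u^\lambda(t))\to0$, so the energy is non-negative. By continuity $E_0(u(t))\ge0$. Hence there are $t_j\to\infty$ with $\eps_j:=\|u_t(t_j)\|_2\to0$. Put $U=u(t_j)$. Multiplying the equation by $u$ and using $W\ge0$ gives
$$
\frac{p-1}2\|\nabla U\|_2^2\le(p+1)E_0(U)+\eps_j\|U\|_2,
$$
so $\|\nabla U\|_2\le C$. Here and below the constants do not depend on $j$.

Let $a=(n-2)/2$, $r=\e^{-\xi}$, $y(\xi)=r^aU(r)$ and $k(\xi)=r^{a+2}u_t(r,t_j)$, for $\xi\ge0$. Then $y(0)=0$, both $y$ and $y'$ vanish at infinity, and
$$
y''-a^2y+r^{a+2}f(U)=k,\qquad\|y'\|_2\le C,\qquad\|\e^\xi k\|_2\le C\eps_j.
$$
The function ${\cal H}=\frac12y'^2-\frac12a^2y^2+r^nF(U)$ vanishes at infinity and satisfies ${\cal H}'=y'k+ar^nW(U)$. Therefore
\begin{equation}\label{eq:poh}
a\int_\xi^\infty r^nW(U)\,\dee\xi'\le\tfrac12a^2y(\xi)^2+C\eps_j\e^{-\xi}.
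\end{equation}

Let $b=1/4$ and define $y_0>0$ by $y_0^{p-1}=a^2-b^2$. Let $\xi_1\in(0,\infty]$ be the first point at which $y=y_0$. Since $r^{a+2}f(U)\le y^p$, we have $-y''+b^2y\le|k|$ on $(0,\xi_1)$. On this interval the maximum principle gives
\begin{equation}\label{eq:y}
y(\xi)\le y_0\e^{-b(\xi_1-\xi)}+\frac1{2b}\int_0^\infty\e^{-b|\xi-\xi'|}|k(\xi')|\,\dee\xi'\le y_0\e^{-b(\xi_1-\xi)}+C\eps_j\e^{-b\xi},
\end{equation}
where the first term is absent if $\xi_1=\infty$.

Suppose that $\xi_1<\infty$. As $\|y'\|_2\le C$, we have $y_0/2\le y\le2y_0$ on an interval $[\xi_1,\xi_1+c]$ of fixed length. There $y_0/2\le U\le C\e^{a\xi_1}$. Since $r^nU^{p+1}=y^{p+1}$, (\ref{eq:W}) gives
$$
\int_{\xi_1}^\infty r^nW(U)\,\dee\xi\ge c\,(1+\xi_1)^{-2}.
$$
Now (\ref{eq:poh}) and (\ref{eq:y}) at $\xi=\xi_1/2$ yield $(1+\xi_1)^{-2}\le C\e^{-b\xi_1}$, so $\xi_1\le C$. Then (\ref{eq:poh}) at $\xi=0$ yields $c\le C\eps_j$, which is false for large $j$.

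So $\xi_1=\infty$ for large $j$, and (\ref{eq:y}) reads $U(r)\le C\eps_jr^{b-a}$. Thus $\|u(t_j)\|_q\to0$ for some $q>n/a=n(p-1)/2$. By Lemma~\ref{lem:smoothing} with $L_0=0$, $\|u(t_j+\tau)\|_\infty\to0$. Since zero is asymptotically stable, $u(t)\to0$. This contradicts the definition of $\lambda^*$.
\end{proof}

\section{Discussion}

In bounded convex domains, the bound $0\le f(s)\le L(1+s^p)$ guarantees complete blow-up exactly when $p<p_S$. The Sobolev exponent is therefore a threshold for growth, however irregular $f$ may be.

Two questions are not settled here. The first is whether the domain must be convex. Convexity enters only through the reflection arguments of Section 2, which control the solution near the boundary and hence the boundary term in (\ref{eq:identity}). In a general domain, Theorem~\ref{thm:complete}(c) applies when the convex hull of the blow-up set lies inside $\Omega$, for example when there is a single interior blow-up point. We do not know how to control the boundary term otherwise.

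The second concerns borderline growth. The loss of $r^{-\alpha}$ in Proposition~\ref{prop:morrey} leaves open whether $f(s)=o(s^{p_S})$ is enough when $n\ge3$. When $n=2$ we have covered all polynomial growth, and it remains to decide how much faster $f$ may grow.

\end{document}
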